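# Classical Limits, Finite Type Invariants and the Reversal of Knots and Links

Claude

*Autonomous unpublished manuscript*

### Abstract

*We prove that, in characteristic zero, a matrix solution of the Yang–Baxter equation that deforms an involutive solution never distinguishes a knot or a link from its reverse. In particular, no finite dimensional metric Lie superalgebra detects orientation, whether or not it is semisimple. We then construct exponentially many rational Vassiliev invariants of three component links that do detect it.*

## 1. Introduction

A *matrix model* over a commutative ring is a tensor functor $F$ from $Tang$, the category of oriented tangle diagrams up to regular isotopy, to free modules of finite rank. We allow strands to carry colors from a finite set. Kauffman and Radford [KR] obtain such functors from representations of oriented quantum algebras $(A,\rho,D,U)$. They conjecture that the associated $1$-$1$ tangle invariants distinguish some knots from their reverses.

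Take the ring to be $k[[h]]$, where $k$ is a field of characteristic zero. We say that $F$ has a *classical limit* if its values on positive and negative crossings agree modulo $h$. In terms of the Yang–Baxter element this reads

$$\rho_{21}\,\rho_{12}\equiv 1 \pmod h .$$

This condition makes the coefficients of $F$ invariants of finite type. It holds for the usual quantum groups and supergroups. It requires no semisimplicity, and the involution at $h=0$ need not be the flip.

Let $T$ be a link diagram, or an upward $1$-$1$ tangle with one component. Its *reverse* $T^r$ is obtained by reversing every component. A $1$-$1$ tangle is then rotated to point upward again. Finally we add pairs of curls, so that each component has the same writhe and Whitney degree as in $T$.

**Theorem A.** *If the matrix model $F$ has a classical limit, then $F(T^r)=F(T)$ for every link diagram and every one component $1$-$1$ tangle $T$.*

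Thus no model with a classical limit can confirm the conjecture of [KR]. For a noninvertible knot $J$, these models also fail to separate the distinct unoriented knots $J\#J$ and $J\#J^r$. Finite type invariants of links are stronger.

**Theorem B.** *For every $m\ge3$ there is a nonzero rational Vassiliev invariant $v$ of ordered oriented $m$ component links, of order at most $146$, such that*

$$v(L^r)=-v(L).$$

*For large $n$ there are at least $2^{n/19}$ linearly independent such invariants of order at most $n$. They can all be taken to be concordance invariants.*

**Corollary.** *There are two links of three components that are separated by a rational Vassiliev invariant and by no matrix model with a classical limit. Among Vassiliev invariants of three component links of order at most $n$, those spanned by coefficients of such models have exponentially large codimension.*

**Remark.** For quantum groups of semisimple Lie algebras, Theorem A is well known and follows from the Chevalley involution [L1, K1]. A general model comes with no such involution. Some hypothesis is needed, since finite groups do detect reversal [K1]. Vogel [V] found weight systems for knots that do not come from semisimple Lie superalgebras.

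**Remark.** The closest predecessor of Theorem B is Lin's invariant [L3], which detects reversal for links of at least six components and builds on work of Mellor and Thurston [MT]. Their invariants are link homotopy invariants, and below six components these depend only on linking numbers [MT]. Duzhin and Karev [DK] detect reversal for string links with two strands, but their method does not pass to closed links.

**Remark.** We do not decide whether rational Vassiliev invariants detect the reversal of knots, for which see [K2], or of closed two component links, which is Problem 2 of [DK]. Theorem A shows that an invariant doing so cannot come from a matrix model with a classical limit.

Section 2 attaches a Lie superalgebra to a matrix model. Section 3 treats closed links by simplifying flows on diagrams, and uses no classification theorem. Section 4 treats $1$-$1$ tangles and completes the proof of Theorem A. Section 5 proves Theorem B and is independent of the others.

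## 2. The Lie Superalgebra of a Matrix Model

Let $K$ be an algebraically closed field of characteristic zero. A *metric* Lie superalgebra is a finite dimensional Lie superalgebra $\mathfrak g$ over $K$ with an even, nondegenerate, supersymmetric, invariant form. All modules are finite dimensional.

We use Jacobi diagrams and the relations AS, IHX and STU as in [B1]. The *weight* of a diagram is the contraction obtained by putting the Casimir tensor on its internal edges, the cubic form $\langle[u,v],w\rangle$ on its internal vertices, and modules on the components of its skeleton. We write $Z=\sum Z_n$ for the framed Kontsevich integral.

The next result combines Drinfeld's dequantization [Dr], in the manner of Etingof and Kazhdan [EK], with Deligne's theorem on tensor categories.

**Proposition 1.** *Let $F$ have a classical limit, and let $K$ be the algebraic closure of $k((h))$. Let $T,T'$ be two link diagrams, or two upward one component $1$-$1$ tangles, whose corresponding components have equal colors and Whitney degrees. Suppose that $Z_n(T)$ and $Z_n(T')$ have equal weights for every $n$, every metric Lie superalgebra over $K$, and every choice of modules. Then $F(T)=F(T')$.*

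**Proof.** Call the values of $F$ on objects *words*. Since $Tang$ is rigid and braided, the coend of $F\otimes K$ is a coquasitriangular Hopf algebra, spanned by the matrix coefficients of the words. Moreover $F$ lifts to a braided functor into its category $\mathcal C$ of finite dimensional comodules [JS]. The category $\mathcal C$ is abelian and rigid, and each object is a subquotient of a finite sum of words.

We first change the associativity and the braiding of $\mathcal C$. Pure braids act on tensor products of words as the identity modulo $h$. So the $j$-th power of the augmentation ideal of $\mathbb Q[P_n]$ acts by multiples of $h^j$. Consequently, for a finite sum of words $U$, every element of the completion of $\mathbb Q[P_n]$ acts on $U^{\otimes n}$.

Finite dimensional subspaces are closed, so this action agrees on $U^{\otimes n}$ with a finite $k((h))$-linear combination of braids. It therefore passes to tensor products of subquotients of $U$ and commutes with morphisms between those subquotients. Enlarging $U$ does not change the result. Thus the completed braid algebras act on $\mathcal C$ by natural transformations, compatibly with cabling.

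Fix a rational associator $\Phi$. It gives an isomorphism from completed parenthesized braids to completed parenthesized chord diagrams, compatible with adding, doubling and deleting strands [Dr, B3]. Apply its inverse to the elementary reassociation, the elementary transposition and a single chord. We obtain on $\mathcal C$ a new associativity, a symmetry $s$, and a natural endomorphism $t$ of $X\otimes Y$ that is symmetric and additive on tensor products in each variable. Call this symmetric category $\mathcal C_0$. The old associativity and braiding are recovered from $\Phi(t_{12},t_{23})$ and $s\,e^{t/2}$.

The category $\mathcal C_0$ is rigid. To see this, form the two zigzag composites from the old evaluation and coevaluation and the new associativity. They are natural, and on words they equal the identity modulo $h$. Hence they are invertible on all objects. Correcting the coevaluation by the inverse of one zigzag makes that zigzag the identity. The other is then an invertible idempotent, so it too is the identity.

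The length of $X^{\otimes n}$ is at most $(\dim X)^n$, and $\mathcal C_0$ is finitely generated as a tensor category. By Deligne's theorem [De, 0.5 and 0.6], $\mathcal C_0$ is equivalent to $Rep(G,\epsilon)$ for an affine algebraic supergroup $G$, where $\epsilon\in G$ acts as parity.

Under this equivalence $t$ is an even invariant element of the dual of $K[G\times G]$. Additivity says that it is primitive in each variable. So $t$ is a supersymmetric invariant element of $Lie(G)\otimes Lie(G)$. The smallest subspace $\mathfrak g$ with $t\in\mathfrak g\otimes\mathfrak g$ is an ideal on which $t$ is nondegenerate. Hence $\mathfrak g$ is metric, and evaluating a chord diagram in $\mathcal C_0$ amounts to taking its $\mathfrak g$-weight.

On words, all structure maps of $\mathcal C_0$ are defined over $k[[h]]$, and $t$ is divisible by $h$. So we may evaluate the Kontsevich functor built from $\Phi$ [LM, KT] and sum over degrees. This gives a functor $F'$ from framed tangles to $\mathcal C$ that agrees with $F$ on upward crossings.

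By uniqueness of duals, we may identify the downward objects so that $F$ and $F'$ agree on rightward cups and caps. For each color, their leftward caps then differ by an automorphism $\gamma$ of the upward object, and their leftward cups differ by $\gamma^{-1}$. These beads slide along the strands. So $F(T)$ is $F'(T)$ with a bead $\gamma^{d}$ on each component, where $d$ is the Whitney degree of that component.

For $1$-$1$ tangles this proves the Proposition. For a closed component carrying a module $M$, let $M_\lambda$ be the generalized eigenspaces of $\gamma$. The nilpotent part of $\gamma$ commutes with every $u\in U(\mathfrak g)$, so

$$str_M(\gamma^{d}u)=\sum_\lambda \lambda^{d}\,str_{M_\lambda}(u).$$

In each degree, therefore, $F(T)$ and $F(T')$ are the same linear combination of weights. //

## 3. Flows on Diagrams

In this section $D$ is a Jacobi diagram on $m\ge0$ oriented circles. It has no free legs, but it may have components that miss the circles. Write $W(D;V_1,\dots,V_m)$ for its weight. Reversing the circles has the same effect as dualizing the modules. So we call $\mathfrak g$ *reversible* if

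$$W(D;V_1,\dots,V_m)=W(D;V_1^*,\dots,V_m^*)$$

for all diagrams and all modules.

Suppose that $\mathfrak g=\bigoplus\mathfrak g^j$ is graded by $\mathbb Z$, that the form has degree zero, and that the $V_i$ are graded modules. Then $\mathfrak g^0$ is metric, and $\mathfrak g^{-j}$ is dual to $\mathfrak g^j$ as a $\mathfrak g^0$-module.

A *flow* $p$ is an integral $1$-cycle on the graph underlying $D$, skeleton included. Let $w(D,p)$ be the weight with the projection to degree $j$ inserted on each directed edge of flow $j$. Define $w^*(D,p)$ in the same way, using the opposite grading of $\mathfrak g$ and the modules $V_i^*$, with $(V_i^j)^*$ placed in degree $j$. The sums of $w$ and of $w^*$ over all flows are the two sides of the displayed equation.

The reduction below is a Euclidean algorithm on diagrams. It resembles the evaluation of annular webs by Queffelec and Rose [QR].

**Flow Lemma.** *If $\mathfrak g^0$ is reversible, then $w(D,p)=w^*(D,p)$ for all $D$ and $p$.*

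**Proof.** In an IHX or STU relation, the flows on the outer edges determine the flow on the middle edge of each term. Hence both $w$ and $w^*$ satisfy these relations with flows attached.

Shift the gradings of the $V_i$ so that they are positive. Both functions then vanish unless $p$ is positive along the whole skeleton, and we discard all other terms as they arise.

Direct each edge in the support of $p$ so that its flow is positive. A vertex of valence three in the support either merges two edges into one or splits one edge into two. Its *load* is the largest flow at that vertex. We induct on the sum of the loads.

Suppose first that there are no such vertices. Then the support is a disjoint union of directed circles, including the skeleton. Regard all these circles as the skeleton of a new diagram, labelled by the $\mathfrak g^0$-modules $V_i^j$ and $\mathfrak g^j$. Up to a common sign, $w(D,p)$ is its $\mathfrak g^0$-weight and $w^*(D,p)$ is its weight with the dual modules. These agree by hypothesis.

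Otherwise choose a vertex of maximal load $N$. Follow its edge of flow $N$ through vertices of valence two in the support, up to the next vertex of valence three. By maximality this edge is also the largest one there. So we have a path from a merge to a split. At a skeleton vertex the largest flow is on a skeleton arc. Hence the path lies entirely in the skeleton or is disjoint from it.

Edges of flow zero may be attached along the path. By IHX or STU, the one nearest the merge can be moved across it. This gives two terms, in which it is attached to one or the other incoming edge. No load changes. Repeating this, we may assume that the path is a single edge.

Let the incoming flows be $a,b$ and the outgoing flows be $c,d$, so that $a+b=c+d=N$. Apply IHX or STU to this edge. In the two resulting terms the middle edge has flow $\pm(a-c)$ or $\pm(a-d)$. Every flow at the two new vertices has absolute value less than $N$, and the other vertices are unchanged. So the sum of the loads has decreased. //

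**Proposition 2.** *Every metric Lie superalgebra is reversible. Consequently $w=w^*$ for every grading.*

**Proof.** We induct on $\dim\mathfrak g$. Suppose that $ad\,x$ has a nonzero eigenvalue for some even $x$. The generalized eigenspaces of $x$ grade $\mathfrak g$ and the $V_i$ by a finitely generated subgroup of $K$, and the form has degree zero. Map this subgroup to $\mathbb Z$ so that the chosen eigenvalue survives. Then $\dim\mathfrak g^0<\dim\mathfrak g$, and the Flow Lemma finishes this case.

Otherwise $ad\,x$ is nilpotent for all homogeneous $x$, since $2(ad\,x)^2=ad[x,x]$ when $x$ is odd. By Engel's theorem $\mathfrak g$ is nilpotent. Supertraces are additive on composition series, so we may assume that the $V_i$ are simple.

Cutting open the $i$-th circle gives an even central element of $U(\mathfrak g)$, which acts on $V_i$ by a scalar. So both weights vanish if some $V_i$ has superdimension zero.

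Let $V$ be a simple module of nonzero superdimension, and consider the image of $\mathfrak g$ in $\mathfrak{gl}(V)$. An odd central element has square zero, so it vanishes by simplicity. An even central element is a scalar. If it is also a sum of commutators, it has supertrace zero and so vanishes. Since the image is nilpotent, it follows that the image is abelian and $\dim V=1$.

We are left with one dimensional modules, given by characters $\lambda_i$. Components missing the skeleton contribute the same factor to both sides, and STU reduces the rest to chord diagrams. A chord from circle $i$ to circle $j$ contributes $\langle\lambda_i,\lambda_j\rangle$. This is unchanged when all the characters are negated. //

## 4. $1$-$1$ Tangles

The invariant of a $1$-$1$ tangle is a matrix, and it contains more than its traces. So we must work in the enveloping algebra.

Under symmetrization, diagrams on one strand correspond to Jacobi diagrams with free legs, and their weights lie in $S(\mathfrak g)$. Reversal multiplies a diagram with $\ell$ legs by $(-1)^\ell$ [B1]. We argue by reduction to simple factors, a familiar method for weight systems; compare [V, S].

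**Proposition 3.** *For every metric Lie superalgebra $\mathfrak g$, a Jacobi diagram with an odd number of legs has weight zero in $S(\mathfrak g)$.*

**Proof.** Weights are multiplicative, so we may assume that the diagram is connected. It vanishes modulo AS and IHX if two legs share a vertex, or if it has at most two loops; see [K2]. So we may take it to be a connected trivalent graph $\Gamma$, with $2n$ vertices and $3n$ edges, $n\ge2$, and with the legs attached along the edges.

Let $\mathfrak d$ be the Lie superalgebra of derivations of $\mathfrak g$ that preserve the form. Let $R$ be a supercommutative $K$-algebra, and let $\delta$ be an even element of $\mathfrak d\otimes R$. Define $P_{\mathfrak g}(\delta)$ by contracting along $\Gamma$ with $\delta$ inserted at each leg. This is an invariant polynomial on the superspace $\mathfrak d$. Up to sign, the weight of the diagram is the polynomial $x\mapsto P_{\mathfrak g}(ad\,x)$. We prove that $P_{\mathfrak g}=0$.

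We use the following count three times. Give the vector space $\mathfrak g$ any $\mathbb Z$-grading, whose degrees we call *levels*. In a nonzero term of the contraction, the total level supplied by the edges equals the total level received by the vertices.

*The even part.* Let $\delta\in\mathfrak d_{\bar0}$ have Jordan decomposition $\delta_s+\delta_n$. Both parts lie in $\mathfrak d_{\bar0}$. Complete $\delta_n$ to an $\mathfrak{sl}_2$-triple of even linear maps commuting with $\delta_s$, and take its weights as levels.

A tensor killed by $\delta_n$ has only components of nonnegative weight. Hence an edge supplies level at least zero, and a vertex receives level at most zero. Each insertion of $\delta_n$ supplies two more. Therefore $P_{\mathfrak g}(\delta)=P_{\mathfrak g}(\delta_s)$.

Grade $\mathfrak g$ by the eigenvalues of $\delta_s$. Up to an overall sign,

$$P_{\mathfrak g}(\delta_s)=\sum_p w(\Gamma,p)\prod_{\text{legs}}p(e),$$

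where $p$ runs over flows with values among the eigenvalues, and $e$ is the directed edge carrying the leg. Some homomorphism from the group generated by the eigenvalues to $\mathbb Z$ is injective on the eigenvalues. So Proposition 2, with empty skeleton, gives $w(\Gamma,p)=w(\Gamma,-p)$. The number of legs is odd, so the sum cancels. Thus $P_{\mathfrak g}$ vanishes on $\mathfrak d_{\bar0}$.

*Proper ideals.* We now induct on $\dim\mathfrak g$. Let $I$ be a minimal nonzero $\mathfrak d$-submodule of $\mathfrak g$, and suppose $I\ne\mathfrak g$. It is an ideal, and it is either nondegenerate or isotropic. If it is nondegenerate, then $P_{\mathfrak g}=P_I+P_{I^\perp}=0$.

If $I$ is isotropic, write $\mathfrak g=I'\oplus\mathfrak g'\oplus I$ with $I^\perp=\mathfrak g'\oplus I$, where $I'$ is isotropic and orthogonal to $\mathfrak g'$. Give the three summands levels $-1,0,1$. The Casimir tensor has level zero, and $\delta$ does not lower levels.

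By invariance of the form, $[I,I^\perp]=0$. So a vertex receives level at most zero, with equality only when all three arguments lie in $\mathfrak g'$. The count gives $P_{\mathfrak g}(\delta)=P_{I^\perp/I}(\bar\delta)=0$, where $\bar\delta$ is the induced derivation.

*No proper ideals.* Suppose $I=\mathfrak g$. The abelian case is trivial. Otherwise the theorem of Kac and Cheng [Ka, C] gives $\mathfrak g=\mathfrak a\otimes\Lambda$, with $\mathfrak a$ simple and $\Lambda$ an exterior algebra on $q\ge0$ generators. It also gives

$$Der\,\mathfrak g=(Der\,\mathfrak a\otimes\Lambda)\oplus(1\otimes Der\,\Lambda).$$

Let $q\ge1$, and take the degree in $\Lambda$ as the level. Since $\mathfrak a$ is perfect, invariance shows that elements of levels $i$ and $j$ are orthogonal when $i+j>q$. Inverting the form, we see that the Casimir tensor has level at least $q$. A vertex receives level at most $q$.

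The only part of $\delta$ that lowers levels is $\sum_{i=1}^q\epsilon_i\partial_i$, with $\epsilon_i\in R$ odd, and it lowers them by one. By the count, it must be used at least $3nq-2nq>q$ times. A product of more than $q$ of the $\epsilon_i$ is zero. So $P_{\mathfrak g}=0$.

*Simple superalgebras.* It remains to treat simple $\mathfrak g$, for which we use Kac's classification [Ka]. The algebras of types $Q$ and $H(2j+1)$ have nondegenerate odd invariant forms. They cannot also be metric. Indeed, the two forms would give an invertible odd element of the centroid, whereas the centroid of a perfect Lie superalgebra is supercommutative.

For every other type, the odd derivations are inner [Ka, 5.1.2], and a maximal torus of $\mathfrak g_{\bar0}$ has no zero weight on $\mathfrak g_{\bar1}$. Hence $ad\,\delta_0$ is invertible on $\mathfrak d_{\bar1}$ for generic $\delta_0\in\mathfrak d_{\bar0}$.

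Suppose $P_{\mathfrak g}\ne0$, and let $P_j$ be its lowest nonzero part in the odd variables. We have shown that $j\ge1$. Invariance under $y\in\mathfrak d_{\bar1}$ says that the derivative of $P_j(\delta_0,\cdot)$ in the direction $[y,\delta_0]$ vanishes. For generic $\delta_0$ these directions span $\mathfrak d_{\bar1}$. So $P_j=0$, a contradiction. //

**Proof of Theorem A.** The Kontsevich integral of $T^r$ is obtained from that of $T$ by reversing the skeleton. The weights agree by Proposition 2 for links, and by Proposition 3 for $1$-$1$ tangles. Now apply Proposition 1. //

## 5. Links of Three Components

We follow Lin's principle [L3]: a polynomial in the Milnor invariants of a string link that depends only on the closure is a finite type invariant of links. Our polynomials come from a monodromy. If the third component links each of the other two nontrivially, then after rational nilpotent completion the link group looks like that of a closed two strand braid with its axis. At the level of associated graded Lie algebras this is known; see Anick [A].

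### 5.1 Special Derivations

Let $\mathfrak f$ be the completed free Lie algebra over $\mathbb Q$ on $X,Y$. A derivation is *tangential* if it has the form

$$X\mapsto[X,u],\qquad Y\mapsto[Y,u'].$$

It is *special* if it also kills $X+Y$. The exponentials of tangential derivations are the *tangential automorphisms*, those that send $X$ and $Y$ to conjugates of themselves. See [AT].

Let $\mathfrak s=\prod_{d\ge1}\mathfrak s_d$ be the Lie algebra of special derivations, where $\mathfrak s_d$ raises degree by $d$. A tangential automorphism fixing $X+Y$ lies in $\exp\mathfrak s$. Let $C_d$ be the space of linear forms on $\mathfrak s_d$ that vanish on commutators of elements of $\mathfrak s$.

**Lemma 1.** *We have $C_8\ne0$, and $\dim C_d\ge(1-o(1))\,2^d/d^2$.*

**Proof.** The space $\mathfrak s_1$ is spanned by $ad(X+Y)$, which is central in $\mathfrak s$. Let $f_d$ be the dimension of the degree $d$ part of $\mathfrak f$. The map $(u,u')\mapsto[X,u]+[Y,u']$ is onto in degrees at least two. So for $d\ge2$ we have

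$$s_d:=\dim\mathfrak s_d=2f_d-f_{d+1},\qquad \dim C_d\ge s_d-\sum_{2\le e\le d/2}s_es_{d-e}.$$

By Witt's formula, $f_2,\dots,f_9$ are $1,2,3,6,9,18,30,56$. Hence $s_2,\dots,s_8$ are $0,1,0,3,0,6,4$, and $\dim C_8\ge4-3=1$.

Witt's formula also gives $s_d\sim2^{d+1}/d^2$. So $s_{d-e}/s_d$ tends to $2^{-e}$, and for large $d$ it is at most a constant times $2^{-e}$ when $e\le d/2$. By dominated convergence, the subtracted sum divided by $s_d$ tends to

$$\sum_{e\ge2}s_e2^{-e}=\sum_{e\ge2}\left(f_e2^{1-e}-f_{e+1}2^{-e}\right)=\tfrac12 .$$

This gives the estimate. //

### 5.2 The Monodromy

Let $L=(L_1,L_2,L_3)$, and put

$$a=lk(L_1,L_3),\qquad b=lk(L_2,L_3),\qquad c=lk(L_1,L_2).$$

Assume for now that $ab\ne0$. Let $\mathfrak m(L)$ be the complete rational Malcev Lie algebra of the link group.

A *monodromy* for $L$ consists of a tangential derivation $\delta$, an element $\zeta\in\mathfrak f$, and an isomorphism

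$$\mathfrak m(L)\cong\mathfrak f\rtimes_\delta\mathbb Qz .$$

We require that $X/a$ and $Y/b$ be logarithms of meridians of $L_1$ and $L_2$. We also require that $z$ and $\zeta$ be the logarithms of a meridian of $L_3$ and its zero framed longitude. It follows that $\delta\zeta=0$ and $\zeta=X+Y+\cdots$.

To keep track of orders, let $\mathcal V_j$ be the space of rational Vassiliev invariants of three strand string links of order at most $j$. Put

$$\mathcal W_j=(ab)^{-j}\,\mathcal V_{3j},$$

regarded as a space of functions on the string links with $ab\ne0$. These spaces increase with $j$, and $\mathcal W_i\mathcal W_j\subset\mathcal W_{i+j}$. We have $\mathcal V_j\subset\mathcal W_j$, and the functions $1/a$, $1/b$ and $c/(ab)$ lie in $\mathcal W_1$.

**Lemma 2.** *A string link with $ab\ne0$ determines a monodromy for its closure. As functions of the string link, the degree $j$ parts of $\delta$ and $\zeta$ have coefficients in $\mathcal W_{5j-4}$.*

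**Proof.** By Stallings' theorem [St], the Malcev Lie algebra of the string link exterior is free on the logarithms $x,y,z$ of the bottom meridians. Let

$$\xi=cy+az+\cdots,\qquad\eta=cx+bz+\cdots,\qquad\omega=ax+by+\cdots$$

be the logarithms of the zero framed longitudes. Milnor invariants of length $j+1$ have order at most $j$ [B2, L2]. So the coefficients of degree $j$ in these series lie in $\mathcal V_j$.

Closing the string link identifies the top meridians with the bottom ones. This imposes the relations $[x,\xi]=[y,\eta]=[z,\omega]=0$. The product of the top meridians already equals the product of the bottom meridians, so the third relation follows from the first two.

Put $X=ax$, $Y=by$, $\xi'=\xi/a-z$ and $\eta'=\eta/b-z$. The two relations become

$$[z,X]=[X,\xi'],\qquad[z,Y]=[Y,\eta'].$$

The linear terms of $\xi'$, $\eta'$ and $\omega$ are $cY/(ab)$, $cX/(ab)$ and $X+Y$. In the variables $X,Y,z$, their coefficients of degree $j$ lie in $\mathcal W_{2j+1}$.

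For a derivation $\delta=\delta_1+\delta_2+\cdots$ of $\mathfrak f$, let $\xi'(\delta)$, $\eta'(\delta)$ and $\omega(\delta)$ be the images of these series in $\mathfrak f\rtimes_\delta\mathbb Qz$. They lie in $\mathfrak f$. We solve

$$\delta X=[X,\xi'(\delta)],\qquad\delta Y=[Y,\eta'(\delta)].$$

Consider a Lie monomial of degree $j_0\ge2$ containing $z$ exactly $q\le j_0-1$ times. When these letters act as $\delta_{j_1},\dots,\delta_{j_q}$, the result has degree

$$j=j_0+\sum_{i=1}^q(j_i-1).$$

This exceeds each of $j_1,\dots,j_q$, so the equations determine $\delta_j$ recursively. The asserted bound holds for $j=1$. By induction, the contribution of our monomial has coefficients in $\mathcal W_N$, where

$$N=2j_0+1+\sum_{i=1}^q(5j_i-4)=2j_0+1+q+5(j-j_0)\le5j-4.$$

This proves the bound for $\delta$ and for $\zeta=\omega(\delta)$.

We now have maps $\mathfrak f\oplus\mathbb Qz\to\mathfrak m(L)\to\mathfrak f\rtimes_\delta\mathbb Qz$ whose composite is the identity. The first map is onto, because $[z,X]$ and $[z,Y]$ are multiples of $[X,Y]$ in the associated graded algebra of $\mathfrak m(L)$. So the second map is an isomorphism. //

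Given a monodromy, there is a tangential automorphism $\phi$ with $\phi(\zeta)=X+Y$. To construct it, suppose that $\zeta=X+Y+\zeta_{j+1}+\cdots$. Write $\zeta_{j+1}=[X,u]+[Y,u']$ by a fixed linear rule, and apply the exponential of minus the corresponding derivation. Then continue with the next degree. The derivation

$$E=\phi\,\delta\,\phi^{-1}=E_1+E_2+\cdots$$

is special.

**Lemma 3.** *For $\chi\in C_d$, the number $\chi(E_d)$ depends only on the concordance class of $L$. Reversing $L$ multiplies it by $(-1)^{d+1}$.*

**Proof.** Let tildes denote a second set of choices, for $L$ or for a concordant link. By Stallings' theorem there is an isomorphism $\psi$ of the Malcev Lie algebras that respects each meridian and longitude pair up to conjugation. After composing with an inner automorphism, we have $\psi z=\tilde z$ and $\psi\zeta=\tilde\zeta$.

Since $\tilde\delta$ is tangential, conjugates of $X$ and $Y$ in the semidirect product are already conjugates within $\mathfrak f$. So $\psi$ restricts to a tangential automorphism of $\mathfrak f$, and $\tilde\delta=\psi\delta\psi^{-1}$. The tangential automorphism $\tilde\phi\psi\phi^{-1}$ fixes $X+Y$ and conjugates $E$ to $\tilde E$. It lies in $\exp\mathfrak s$, so $\tilde E_d-E_d$ is a sum of commutators. This proves the first assertion.

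Reversal inverts all meridians and longitudes and preserves the linking numbers. If the tildes refer to $L^r$, we may therefore arrange that $\psi z=-\tilde z$ and $\psi\zeta=-\tilde\zeta$, with $\psi X$ and $\psi Y$ conjugate to $-X$ and $-Y$.

Let $\iota$ be the automorphism of $\mathfrak f$ that negates $X$ and $Y$. Then $g=\tilde\phi\psi\phi^{-1}\iota$ is tangential and fixes $X+Y$, and

$$\tilde E=-\,g\,(\iota E\iota)\,g^{-1}.$$

Since $\iota E_d\iota=(-1)^dE_d$, the second assertion follows. //

### 5.3 The Invariants

For $\chi\in C_d$ with $d\ge2$, define

$$v_\chi(L)=(ab)^{6d+1}\,\chi(E_d)$$

when $ab\ne0$, and $v_\chi(L)=0$ when $ab=0$.

**Proof of Theorem B.** By Lemma 3, $v_\chi$ is a concordance invariant, and it changes sign under reversal when $d$ is even.

We next bound its order. Use the monodromy of Lemma 2. Consider operators on $\mathfrak f$, depending on the string link, whose part of degree $j$ has coefficients in $\mathcal W_{6j}$ for every $j\ge0$. These operators are closed under composition and under exponentials of operators of positive degree, and $\delta$ is one of them.

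The part of $\zeta$ of degree $j+1$ has coefficients in $\mathcal W_{6j}$, and such operators preserve this property. So every step in the construction of $\phi$ is such an operator. Hence so are $\phi$, $\phi^{-1}$ and $E$. Thus there is $P\in\mathcal V_{18d}$ with

$$P=(ab)^{6d}\chi(E_d)$$

whenever $ab\ne0$.

It follows that $v_\chi$ equals $abP$ on the closure of every string link, including those with $ab=0$. Every singular link is the closure of a singular string link. So $v_\chi$ is a Vassiliev invariant of order at most $18d+2$.

Finally we show that $\chi\mapsto v_\chi$ is injective. Let $\sigma\in\mathfrak s_d$ be given by integral Lie polynomials $u,u'$. By the realization theorem for first nonvanishing Milnor invariants [HL, HM], there is a two strand string link whose Artin automorphism of $\mathfrak f$ is

$$\alpha=1+\sigma+(\text{terms of higher degree}).$$

Let $L_\sigma$ be its closure together with the axis as third component, oriented so that $a=b=1$. The exterior of $L_\sigma$ is obtained by gluing together the two ends of the string link exterior. A meridian of the axis therefore acts on $\mathfrak f$ by $\alpha^{\pm1}$. This gives a monodromy with $\delta=\pm\log\alpha$. Conjugation by $\phi$ does not change the lowest term of $\delta$, so

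$$v_\chi(L_\sigma)=\pm\chi(\sigma).$$

Such elements $\sigma$ span $\mathfrak s_d$, which proves injectivity.

Taking $d=8$ and using Lemma 1 gives an invariant of order at most $146$. Taking the largest even $d$ with $18d+2\le n$ gives at least $2^{n/19}$ independent invariants for large $n$. For $m>3$, apply these invariants to the first three components. //

**Proof of the Corollary.** Choose $d$ even and $\chi(\sigma)\ne0$. Then $v_\chi$ separates $L_\sigma$ from $L_\sigma^r$, and by Theorem A no matrix model with a classical limit does. Every link invariant spanned by coefficients of such models is unchanged by reversal. So their span meets the space of invariants in Theorem B only in zero. //
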